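\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\FL}{\mathcal{F}L}
\newcommand{\al}{\alpha}
\newcommand{\dl}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\ft}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\cj}{\overline}
\newcommand{\dt}{\partial_t}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[Almost sure well-posedness of NLS: a short proof]
{A short proof of almost sure well-posedness of the cubic nonlinear Schr\"odinger equation below $L^2(\T)$}
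\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35Q55, 35R60}
\keywords{Schr\"odinger equation; random data; well-posedness; nonlinear smoothing}

\begin{abstract}
Colliander and Oh proved that the Wick ordered cubic NLS on the circle with Gaussian data in $H^\sigma(\T)$ is almost surely well-posed, locally for $\sigma>-\frac13$ and globally for $\sigma>-\frac1{12}$. We give a short self-contained proof of both theorems, including the smoothing and the probability bound, with uniqueness in a larger class. Both follow from one deterministic trilinear estimate. Randomness serves only to place the Fourier coefficients of the data in $\ell^p$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note concerns the Wick ordered cubic nonlinear Schr\"odinger equation (NLS) on $\T=\R/2\pi\Z$, with either sign:
\begin{equation}\label{NLS}
\begin{cases}
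iu_t-u_{xx}\pm\N(u)=0,\\
u|_{t=0}=u_0,
\end{cases}
\qquad \N(u)=|u|^2u-2u\fint_\T|u|^2\,dx .
\end{equation}
The data are random:
\begin{equation}\label{IV}
u_0^\omega=\sum_{n\in\Z}\frac{g_n(\omega)}{\sqrt{1+|n|^{2\al}}}\,e^{inx},\qquad 0<\al\le\tfrac12,
\end{equation}
where the $g_n$ are independent standard complex Gaussians. Almost surely $u_0^\omega\notin L^2$, while $u_0^\omega\in H^{\al-\frac12-}:=\bigcap_{\sigma<\al-1/2}H^\sigma$. Our purpose is to give a simpler proof of the two main theorems of Colliander and Oh \cite{CO} on this problem.

\subsection{Low Regularity Well-Posedness Theory}

Bourgain \cite{B93} proved global well-posedness in $L^2(\T)$. Let $\FL^p$ be the space of distributions with Fourier coefficients in $\ell^p$, and let $S(t)=e^{-it\partial_x^2}$. The results closest to ours are the following.
\begin{itemize}
\item Christ \cite{Ch} constructed local solutions in $\FL^p$, $p<\infty$, as power series indexed by trees. He also showed that $u(t)-S(t)u_0\in\FL^q$ when $q>p/3$ and $q\ge1$. His method gives no uniqueness class.
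\item Gr\"unrock and Herr \cite{GH} proved local well-posedness in $\FL^p$ by contraction in an $\FL^p$ version of Bourgain's spaces. Oh and Wang \cite{OW2} gave another proof, by an infinite sequence of normal form reductions.
\item Oh and Wang \cite{OW1} made these solutions global, using conservation laws that Killip, Vi\c{s}an and Zhang \cite{KVZ} derived from complete integrability. They noted that this covers \eqref{IV} for every $\al>0$.
\item For $\al=0$ (white noise) and the defocusing sign, a recent preprint of Deya \cite{De} constructs a flow by integrable methods, without a uniqueness statement.
\end{itemize}
In particular, \cite{Ch} and \cite{OW1} together give global solutions with $u(t)-S(t)u_0^\omega\in L^2$ for all $\al>\frac16$. So neither the ranges of $\al$ below nor the deterministic nature of the smoothing is new. What we contribute is the proof, which uses none of these results.

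\subsection{Almost Sure Local Well-Posedness}

The first theorem is \cite[Theorem 1]{CO}, where uniqueness is asserted only in the ball \eqref{ball}. The Bourgain spaces $X^{s,b}_J$ are recalled in Section \ref{SEC:not}.

\begin{maintheorem}\label{THM:LWP}
Let $s\in[0,\frac12]$ and $\max(\frac s3+\frac16,s)<\al\le\frac12$. There is $c>0$ such that, for each $b>\frac12$ close enough to $\frac12$ and all small $\dl>0$, there is an event $\Omega_\dl$ with the following properties.
\begin{enumerate}
\item[(i)] $\PP(\Omega_\dl^c)<e^{-1/\dl^c}$.
\item[(ii)] For $\omega\in\Omega_\dl$, the problem \eqref{NLS}--\eqref{IV} has a solution on $J=[-\dl,\dl]$ with
\begin{gather}
u\in S(t)u_0^\omega+C(J;H^s)\subset C(J;H^{\al-\frac12-}),\notag\\
\|u-S(t)u_0^\omega\|_{X^{s,b}_J}\le1.\label{ball}
\end{gather}
It is the only solution in $S(t)u_0^\omega+X^{0,b}_J$.
\end{enumerate}
\end{maintheorem}

With $s=0$ this covers all regularities $\al-\frac12>-\frac13$.

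Here is the idea. The modulation of a wave $e^{i(nx+\lambda t)}$ is $\lambda-n^2$. A free solution has modulation zero, whereas in every nonresonant interaction the largest modulation is nonzero. Hence the factor with the largest modulation is never the rough free solution, and it can be measured in $\ell^2$. After one application of the Cauchy--Schwarz inequality, the other factors need only lie in spaces $\ell^{p_l}$ with
\[
\frac1{p_1}+\frac1{p_2}+\frac1{p_3}>\frac12,\qquad 2\le p_l<\infty .
\]
For the data \eqref{IV}, with $s$ derivatives on one factor, the reciprocals can be taken just below $\al-s$, $\al$, $\al$. This gives exactly the conditions $3\al-s>\frac12$ and $\al>s$.

\subsection{Almost Sure Global Well-Posedness}

To continue the solution, we split $\ft u_0$ into a part of size $M\gg1$ in $\ell^2$ and a part $\psi$ with small entries. We subtract the free evolution of $\psi$ and follow the mass of what remains. Local solutions last for a time of about $M^{-4}$, during which this mass changes by about $M^3\|\psi\|_{\ell^\infty}$ at most. The mass therefore stays of order $M^2$ if $M^5\|\psi\|_{\ell^\infty}$ is small enough, and this can be arranged when $\ft u_0\in\ell^p$ with $p<\frac{12}5$. The outcome is \cite[Theorem 2]{CO}.

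\begin{maintheorem}\label{THM:GWP}
Let $\frac5{12}<\al\le\frac12$. Almost surely, the problem \eqref{NLS}--\eqref{IV} has a solution
\[
u\in S(t)u_0^\omega+C(\R;L^2)\subset C(\R;H^{\al-\frac12-}).
\]
Locally in time, $u-S(t)u_0^\omega$ belongs to $X^{0,b}$ for some $b>\frac12$, and $u$ is the only solution with this property.
\end{maintheorem}

This covers all regularities $\al-\frac12>-\frac1{12}$.

\subsection{Remarks}

\begin{remark}
The proof in \cite{CO} uses deterministic and probabilistic Strichartz estimates, hypercontractivity and dyadic decompositions. It distinguishes cases by the type, frequency and modulation of each factor, once for each theorem. Lemma \ref{LEM:tri} replaces all of this. We also need no tree expansion, normal form or integrability, and we do not use the $L^2$ theory. Apart from the inequalities of H\"older and Young and Schur's test, the only outside ingredient is the divisor bound \eqref{div}.
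\end{remark}

\begin{remark}
Several ideas are borrowed. The spaces $X^{s,b}$ and the use of divisor counting come from \cite{B93}, and contraction around the free solution from \cite{B96,CO}. Applying Cauchy--Schwarz according to the largest modulation is standard; see \cite{KPV}. Divisor counting in $\FL^p$ appears in \cite{Ch,GH}, and the trilinear estimates of \cite{GH} are the nearest relatives of Lemma \ref{LEM:tri}. The difference is that we measure only the modulation-zero part in $\ell^p$, so that the estimate itself contains the smoothing. Lemma \ref{LEM:time} is a periodic form of a standard linear estimate \cite{GTV}. Section \ref{SEC:GWP} is a version of Bourgain's high-low method \cite{B98}, as is the argument in \cite{CO}. We split the data by the size of the Fourier coefficients, following Gr\"unrock \cite{Gr}; see also Vargas and Vega \cite{VV}.
\end{remark}

\begin{remark}
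Proposition \ref{PROP:local} also gives Lipschitz dependence on the data, in a norm weaker than that of $H^s$. This includes the continuous dependence discussed in \cite{CO}. The global solutions are bounded in $\FL^p$ on bounded time intervals, so finitely many applications of that proposition (with $s=0$, $r=p$) give local Lipschitz dependence for them as well.
\end{remark}

Section \ref{SEC:not} fixes notation and Section \ref{SEC:lem} contains the three lemmata. Theorems \ref{THM:LWP} and \ref{THM:GWP} are proved in Sections \ref{SEC:LWP} and \ref{SEC:GWP}.

\section{Notation}\label{SEC:not}

Let $\jb x=1+|x|$. Write $u=\sum_na_n(t)e^{i(nx+n^2t)}$ and $\phi_n=\ft u_0(n)$. Since
\[
(n+j)^2-(n+j+k)^2+(n+k)^2-n^2=-2jk,
\]
the problem \eqref{NLS} becomes
\begin{equation}\label{ODE}
\dt a=\pm iF(a),\qquad a(0)=\phi,
\end{equation}
where $F(a)=F(a,a,a)$ and
\begin{equation}\label{F}
F_n(a^1,a^2,a^3)=\sum_{jk\ne0}e^{-2ijkt}\,a^1_{n+j}\,\cj{a^2_{n+j+k}}\,a^3_{n+k}-a^1_n\,\cj{a^2_n}\,a^3_n .
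\end{equation}
As in \cite{CO}, this series is the meaning of $\N(u)$ outside $L^2$.

The letter $J$ denotes a compact time interval with $0<|J|\le2$, and $\chi_J$ its periodized indicator function. The coefficients in \eqref{F} are $2\pi$-periodic in $t$, so we may describe solutions on $J$ as restrictions of periodic functions $a_n(t)=\sum_{\tau\in\Z}\ft a(n,\tau)e^{i\tau t}$. For $b\in\R$ set
\[
\|a\|_{X^b}=\|\jb\tau^b\,\ft a\|_{\ell^2(\Z^2)},\qquad (D^sa)_n=\jb n^sa_n .
\]
For $b>\frac12$ we have $X^b\subset C(\T;\ell^2)$. For such $b$ and $2\le p<\infty$, let $Y_p$ be the space with norm
\[
\|a\|_{Y_p}=\max\Big(\|\ft a(\cdot,0)\|_{\ell^p},\ \|\mathbf 1_{\tau\ne0}\jb\tau^b\,\ft a\|_{\ell^2(\Z^2)}\Big).
\]
We regard sequences as functions constant in time; they correspond to free solutions. Then $Y_p=\ell^p+X^b\subset C(\T;\ell^p)$, and
\[
\|\phi\|_{Y_p}=\|\phi\|_{\ell^p},\qquad \|v\|_{Y_p}\le\|v\|_{X^b}.
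\]

The Bourgain space $X^{s,b}$ has the norm $\|\jb n^s\|a_n\|_{H^b(\R)}\|_{\ell^2_n}$, and $X^{s,b}_J$ consists of the restrictions to $J$, with the quotient norm. The restrictions to $J$ of $H^b(\R)$ and $H^b(\T)$ coincide, with norms equivalent uniformly in $J$. (Multiply by a translate of a fixed cutoff that equals $1$ on $J$ and is supported in an interval of length $4$.) Thus $u\in S(t)u_0+X^{s,b}_J$ exactly when $a$ agrees on $J$ with some $\phi+v$, $D^sv\in X^b$, and the corresponding quotient norms are equivalent.

We write $A\lesssim B$ for $A\le CB$. Unless stated otherwise, constants depend only on the exponents.

\section{Deterministic and Probabilistic Lemmata}\label{SEC:lem}

\subsection{Deterministic Lemmata}

Let $\Lambda=\{(j,k)\in\Z^2:jk\ne0\}\cup\{(0,0)\}$. A positive integer $\mu$ has $O_\eps(\mu^\eps)$ divisors for every $\eps>0$ \cite[Theorem 315]{HW}. Hence
\begin{equation}\label{div}
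\#\{(j,k)\in\Lambda:jk=\mu\}\lesssim_\eps\jb\mu^\eps,\qquad\mu\in\Z .
\end{equation}
By \eqref{F}, the coefficient $\ft F(n_0,\tau_0)$ is the sum of the terms
\[
\pm\,\ft{a^1}(n_1,\tau_1)\,\cj{\ft{a^2}(n_2,\tau_2)}\,\ft{a^3}(n_3,\tau_3)
\]
over all indices such that
\begin{equation}\label{rel}
\begin{gathered}
(n_1,n_2,n_3)=(n_0+j,\ n_0+j+k,\ n_0+k),\qquad(j,k)\in\Lambda,\\
\tau_1-\tau_2+\tau_3-\tau_0=2jk .
\end{gathered}
\end{equation}

\begin{lemma}\label{LEM:tri}
Let $0<\g\le\frac12$ and $\frac12-\g<\beta\le\frac12<b$. Suppose that
\begin{equation}\label{exp}
p_1,p_2,p_3\in\Big[2,\frac1\g\Big],\qquad \frac1{p_1}+\frac1{p_2}+\frac1{p_3}\ge\frac12+2\g .
\end{equation}
Then
\[
\|F(a^1,a^2,a^3)\|_{X^{-\beta}}\lesssim\prod_{l=1}^3\|a^l\|_{Y_{p_l}},
\]
even if every term of the series for $\ft F$ is replaced by its absolute value.
\end{lemma}

\begin{proof}
Normalize $\|a^l\|_{Y_{p_l}}=1$ and put $f_l=\jb\tau^b|\ft{a^l}|$ for $l=1,2,3$. Let $f_0\ge0$ have norm $1$ in $\ell^2(\Z^2)$, and put $p_0=2$. By duality it suffices to bound
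\[
Q=\sum\jb{\tau_0}^{-\beta}f_0\prod_{l=1}^3\jb{\tau_l}^{-b}f_l .
\]
Here and below $f_l$ is evaluated at $(n_l,\tau_l)$, and unmarked sums run over all indices satisfying \eqref{rel}. Define
\[
A_l(n)=\sum_{\tau\in\Z}f_l(n,\tau)^2,\qquad \wt f_0=f_0,\qquad \wt f_l=\mathbf 1_{\tau\ne0}f_l\quad(l=1,2,3).
\]
The definition of $Y_p$ gives $\|A_l\|_{\ell^{p_l/2}}\le4$ and $\|\wt f_l\|_{\ell^2}\le1$ for $0\le l\le3$.

To each term of $Q$ assign an index $m$. If $j=k=0$, take $m=0$. Otherwise choose $m$ with $|\tau_m|$ maximal, so that $|\tau_m|\ge\frac12|jk|>0$. In either case
\[
f_m=\wt f_m,\qquad \jb{\tau_0}^{b-\beta}\jb{\tau_m}^{-b}\le\jb{\tau_m}^{-\beta}\lesssim\jb{jk}^{-\beta}.
\]
Fix $\eps>0$ such that $\nu:=2\beta-\eps>1-2\g$. By Cauchy--Schwarz,
\[
Q\lesssim\sum_{m=0}^3\ \sum\jb{jk}^{-\beta}\wt f_m\prod_{l\ne m}\jb{\tau_l}^{-b}f_l\le\sum_{m=0}^3(U_mV_m)^{\frac12},
\]
where
\[
U_m=\sum\jb{jk}^{-\eps}\,\wt f_m^{\,2}\prod_{l\ne m}\jb{\tau_l}^{-2b},\qquad
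V_m=\sum\jb{jk}^{-\nu}\prod_{l\ne m}f_l^2 .
\]

In $U_m$, fix $n_m$ and $\tau_0,\dots,\tau_3$. This fixes $jk$. By \eqref{div} there remain $O(\jb{jk}^\eps)$ choices of $(j,k)$, and each determines the other $n_l$. Since $2b>1$,
\[
U_m\lesssim\|\wt f_m\|_{\ell^2}^2\Big(\sum_{\tau\in\Z}\jb\tau^{-2b}\Big)^3\lesssim1 .
\]

In $V_m$, the variable $\tau_m$ is determined by the others, and summing in the three remaining $\tau_l$ gives $\prod_{l\ne m}A_l(n_l)$. Read the subscripts modulo $4$. The frequencies $n_{m+1},n_{m+2},n_{m+3}$ determine $n_m$, and the differences $n_{m+2}-n_{m+1}$ and $n_{m+2}-n_{m+3}$ are $\pm j$ and $\pm k$ in some order. Also $\jb j\jb k\le2\jb{jk}$ on $\Lambda$. With $K(j)=\jb j^{-\nu}$, it follows that
\[
V_m\lesssim\sum_{n\in\Z}A_{m+2}(n)\,(K*A_{m+1})(n)\,(K*A_{m+3})(n).
\]
Now $K\in\ell^{1/(1-2\g)}$. By Young's inequality, $\|K*A_l\|_{\ell^{q_l}}\lesssim1$, where $\frac1{q_l}=\frac2{p_l}-2\g\ge0$. The reciprocal exponents of the three factors add up to
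\[
2\sum_{l\ne m}\frac1{p_l}-4\g\ge1,
\]
by \eqref{exp} and $p_0\le p_m$. H\"older's inequality and the nesting of the $\ell^q$ spaces give $V_m\lesssim1$.
\end{proof}

For $2\le p<6$, the lemma (with $\g$ small) shows that $F$ is defined and continuous on $Y_p\times Y_p\times Y_p$. The truncations $\mathbf 1_{|n|\le N}a$ converge to $a$ in $Y_p$, so $F$ is a limit of finite sums of pointwise products. In particular, its restriction to an open time interval depends only on the restrictions of its arguments. We call $a\in Y_p$ a \emph{solution on $J$} if $\dt a_n=\pm iF_n(a)$ for all $n$, as distributions in the interior of $J$. On longer intervals we require this locally in time.

\begin{lemma}\label{LEM:time}
Let $b>\frac12$, $\beta>0$ and $\theta:=1-b-\beta>0$. Multiplication by $\chi_J$ extends continuously to $X^{-\beta}$, with
\begin{equation}\label{cut}
\|\chi_JG\|_{X^{b-1}}\lesssim|J|^\theta\|G\|_{X^{-\beta}} .
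\end{equation}
Given $t_0\in J$, there is a linear map $\I:X^{-\beta}\to X^b$, commuting with $D^s$, such that $\I G(t_0)=0$, $\dt\I G=G$ in the interior of $J$, and
\begin{equation}\label{prim}
\|\I G\|_{X^b}\lesssim\|\chi_JG\|_{X^{b-1}} .
\end{equation}
\end{lemma}

\begin{proof}
We have $|\ft{\chi_J}(\tau)|\lesssim\min(|J|,\jb\tau^{-1})\le|J|^\theta\jb\tau^{-b-\beta}$. So \eqref{cut} follows if the kernel
\[
\kappa(\tau,\tau')=\jb\tau^{b-1}\jb{\tau-\tau'}^{-b-\beta}\jb{\tau'}^{\beta}
\]
is bounded on $\ell^2(\Z)$. For $0<x,y<1<x+y$, comparison with an integral gives
\[
\sum_{\tau'}\jb{\tau-\tau'}^{-x}\jb{\tau'}^{-y}\lesssim\jb\tau^{1-x-y}.
\]
Taking $x=b+\beta$, first with $y=\frac12-\beta$ and then with $y=\frac32-b$, we get
\[
\sum_{\tau'}\kappa(\tau,\tau')\jb{\tau'}^{-\frac12}\lesssim\jb\tau^{-\frac12},\qquad
\sum_{\tau}\kappa(\tau,\tau')\jb{\tau}^{-\frac12}\lesssim\jb{\tau'}^{-\frac12}.
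\]
Schur's test proves \eqref{cut}.

The distribution $(\chi_JG)(t)-(\chi_JG)(t-\pi)$ has mean zero in time. It equals $G$ in the interior of $J$, because $|J|<\pi$. Dividing its Fourier coefficients by $i\tau$ gives a periodic primitive $w$ with $\|w\|_{X^b}\lesssim\|\chi_JG\|_{X^{b-1}}$. Set $\I G=w-w(t_0)$.
\end{proof}

Combining the two lemmata with $\beta=1-b-\theta$, we obtain
\begin{equation}\label{main}
\|\chi_JF(a^1,a^2,a^3)\|_{X^{b-1}}\lesssim|J|^\theta\prod_{l=1}^3\|a^l\|_{Y_{p_l}}
\end{equation}
whenever $0<\g\le\frac12$, \eqref{exp} holds, and
\[
b>\tfrac12,\qquad\theta>0,\qquad b+\theta<\tfrac12+\g .
\]

\subsection{A Probabilistic Lemma}

Let $\phi^\omega$ be the sequence of Fourier coefficients in \eqref{IV}.

\begin{lemma}\label{LEM:prob}
Let $0<\frac1p<\al$ and $0<\frac1r<\al-s$. There are $C,c>0$ such that, for all $R>0$,
\[
\PP\big(\|\phi^\omega\|_{\ell^p}+\|D^s\phi^\omega\|_{\ell^r}>R\big)\le Ce^{-cR^2}.
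\]
\end{lemma}

\begin{proof}
For small $\eps>0$ we have $\jb n^{\eps-\al}\in\ell^p$ and $\jb n^{\eps+s-\al}\in\ell^r$. So the sum of the two norms is at most $C\sup_n\jb n^{-\eps}|g_n|$. This supremum exceeds $\lambda\ge1$ with probability at most $\sum_ne^{-\lambda^2\jb n^{2\eps}/2}\lesssim e^{-\lambda^2/4}$.
\end{proof}

\section{Local Theory}\label{SEC:LWP}

\subsection{Basic Setup}

Fix $s\ge0$, $p\in[2,6)$ and $r\in[2,\infty)$ with $\frac2p+\frac1r>\frac12$. Choose $\g>0$ so small that $(r,p,p)$ satisfies \eqref{exp}. Let $\theta=\frac\g2$ and $\frac12<b<\frac12+\frac\g2$, and put
\[
\|a\|_Z=\|a\|_{Y_p}+\|D^sa\|_{Y_r}.
\]
In \eqref{rel} we have $\jb{n_0}^s\lesssim\jb{n_1}^s+\jb{n_2}^s+\jb{n_3}^s$. Apply Lemma \ref{LEM:tri}, in its form with absolute values, to the three orderings of $(r,p,p)$, and then apply Lemma \ref{LEM:time}. This gives
\begin{equation}\label{weighted}
\|D^s\I F(a^1,a^2,a^3)\|_{X^b}\lesssim|J|^\theta\prod_{l=1}^3\|a^l\|_Z .
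\end{equation}

\subsection{Existence and Uniqueness}

\begin{proposition}\label{PROP:local}
With these exponents, there is $c_0\in(0,1)$ with the following property. Let $R\ge1$, $\|\phi\|_Z\le R$, $\dl^\theta R^3\le c_0$ and $t_0\in\R$. Then there is a solution $a=\phi+v$ on $J=[t_0-\dl,t_0+\dl]$ with
\[
v(t_0)=0,\qquad\|D^sv\|_{X^b}\lesssim\dl^\theta R^3 .
\]
For two such data, $\|D^s(v-\wt v)\|_{X^b}\le\|\phi-\wt\phi\|_Z$.
\end{proposition}

\begin{proof}
Let $\Gamma_\phi v=\pm i\I F(\phi+v)$. On the ball $\|D^sv\|_{X^b}\le1$ we have $\|\phi+v\|_Z\le3R$. By \eqref{weighted} and trilinearity,
\begin{align*}
\|D^s\Gamma_\phi v\|_{X^b}&\lesssim\dl^\theta R^3,\\
\|D^s(\Gamma_\phi v-\Gamma_{\wt\phi}\wt v)\|_{X^b}&\lesssim\dl^\theta R^2\big(\|\phi-\wt\phi\|_Z+\|D^s(v-\wt v)\|_{X^b}\big).
\end{align*}
For small $c_0$, the map $\Gamma_\phi$ is a contraction of the ball, and its fixed point satisfies both bounds.
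\end{proof}

\begin{proposition}\label{PROP:unique}
Let $2\le p<6$ and $b>\frac12$. If two solutions $a,\wt a\in Y_p$ on $J$ agree at some $t_0\in J$, then they agree on $J$.
\end{proposition}

\begin{proof}
Decreasing $b$ enlarges $Y_p$, so we may assume that \eqref{main} holds for $(p,p,p)$ with some $\theta>0$. Let $t_0\in J'\subset J$, and let $\mu$ be the infimum of $\|d\|_{Y_p}$ over all $d$ equal to $a-\wt a$ on $J'$. If $d$ is such a function, then so is
\[
\pm i\I\big[F(d,a,a)+F(\wt a,d,a)+F(\wt a,\wt a,d)\big],
\]
with $\I$ taken on $J'$. By \eqref{prim} and \eqref{main},
\[
\mu\lesssim|J'|^\theta\big(\|a\|_{Y_p}+\|\wt a\|_{Y_p}\big)^2\mu .
\]
Thus $\mu=0$, and $a=\wt a$ on $J'$, once $|J'|$ is below a threshold independent of $t_0$. Finitely many such intervals cover $J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:LWP}]
The hypotheses give $\frac16<\al\le\frac12$, $\al-s>0$ and $2\al+(\al-s)>\frac12$. Hence we can choose $\frac1p$ slightly below $\al$ and $\frac1r$ slightly below $\al-s$ so that Proposition \ref{PROP:local} applies. Let $\Omega_\dl$ be the event that $\|\phi^\omega\|_Z\le\dl^{-\theta/6}$ and $u_0^\omega\in H^{\al-\frac12-}$. The second condition holds almost surely, since $\mathbb E\|u_0^\omega\|_{H^\sigma}^2<\infty$ for $\sigma<\al-\frac12$. By Lemma \ref{LEM:prob}, for small $\dl$,
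\[
\PP(\Omega_\dl^c)\le C\exp(-c\,\dl^{-\theta/3})<\exp(-\dl^{-\theta/4}).
\]
On $\Omega_\dl$, Proposition \ref{PROP:local} with $R=\dl^{-\theta/6}$ gives a solution $\phi^\omega+v$ on $[-\dl,\dl]$ with $\|D^sv\|_{X^b}\lesssim\dl^{\theta/2}$. This implies \eqref{ball} for small $\dl$, and $X^{s,b}_J\subset C(J;H^s)$. Uniqueness follows from Proposition \ref{PROP:unique}, because $\phi^\omega+X^b\subset Y_p$.
\end{proof}

\section{Global Theory}\label{SEC:GWP}

\subsection{Reduction of Theorem \ref{THM:GWP} to Proposition \ref{PROP:step}}

The following proposition describes one step of the iteration.

\begin{proposition}\label{PROP:step}
Let $4\le q<\infty$ and $\eta>0$. There is $b>\frac12$ such that the following holds for all large $M$, with $\dl=M^{-4-\eta}$. Suppose that the sequences $\psi$ and $v_0$ satisfy
\begin{equation}\label{hyp}
\|\psi\|_{\ell^q}\le M^{-5-2\eta},\qquad\|\psi\|_{\ell^4}\le M,\qquad\|v_0\|_{\ell^2}\le2M .
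\end{equation}
Then, for any $t_0\in\R$, there is $v\in X^b$ with $v(t_0)=v_0$ such that $\psi+v$ is a solution on $J=[t_0-\dl,t_0+\dl]$ and
\begin{equation}\label{incr}
\big|\,\|v(t)\|_{\ell^2}^2-\|v_0\|_{\ell^2}^2\,\big|\lesssim M^{-2-2\eta},\qquad t\in J .
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{THM:GWP}]
Choose $p$ with $2\le\frac1\al<p<\frac{12}5$. By Lemma \ref{LEM:prob}, almost surely $\phi^\omega\in\ell^p$. From now on $\phi$ is any nonzero element of $\ell^p$.

Given $M$, define $\lambda$ by $\lambda^{2-p}\|\phi\|_{\ell^p}^p=M^2$, and let $\psi_n=\phi_n\mathbf 1_{|\phi_n|\le\lambda}$. For $q\ge4$,
\[
\|\phi-\psi\|_{\ell^2}\le M,\qquad
\|\psi\|_{\ell^q}\le\lambda^{1-\frac pq}\|\phi\|_{\ell^p}^{\frac pq}=C(\phi)\,M^{-\frac2{p-2}(1-\frac pq)},
\]
and $\|\psi\|_{\ell^4}\le\|\phi\|_{\ell^p}$. Since $\frac2{p-2}>5$, we can fix $q$ and $\eta$, depending only on $p$, such that
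\[
\frac2{p-2}\Big(1-\frac pq\Big)>5+2\eta .
\]
Then \eqref{hyp} holds for all large $M$, with $v_0=\phi-\psi$.

Fix $T\ge1$. Apply Proposition \ref{PROP:step} at $t_0=0$, and then successively at $t_0=\pm\dl,\pm2\dl,\dots$, keeping $\psi$ fixed and taking for $v_0$ the value reached in the previous step. After at most $2T/\dl$ steps in either direction, \eqref{incr} gives
\[
\|v(t_0)\|_{\ell^2}^2\le M^2+CTM^{4+\eta}M^{-2-2\eta}=M^2(1+CTM^{-\eta})\le4M^2,
\]
provided that $M$ is large in terms of $T$. So \eqref{hyp} persists, and the intervals obtained cover $[-T,T]$.

By Proposition \ref{PROP:unique}, consecutive solutions agree on their overlaps, and the solutions for different $T$ agree. Each piece lies in $\psi+X^b=\phi+X^b$, with $b$ independent of $T$. We obtain a global solution with $a-\phi\in C(\R;\ell^2)$, and Proposition \ref{PROP:unique} gives the stated uniqueness.
\end{proof}

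It remains to prove Proposition \ref{PROP:step}.

\subsection{Basic Setup}

Fix $\theta<\frac12$ with $(4+\eta)\theta>2$, so that $\dl^\theta M^2\to0$ as $M\to\infty$. Then fix $b>\frac12$ with $b+\theta<1$ and $b<\frac12+\frac1{2q}$. We use \eqref{main} twice, on any interval $J'\subset J$. With $\g=\frac12$ and exponents $(2,2,2)$, it gives
\begin{equation}\label{big}
\|\chi_{J'}F(v^1,v^2,v^3)\|_{X^{b-1}}\lesssim\dl^\theta\prod_{l=1}^3\|v^l\|_{X^b}.
\end{equation}
With $\g=\frac1{2q}$, exponents $(q,4,4)$ and a small power of $|J'|$ that we discard, it gives
\begin{equation}\label{small}
\|\chi_{J'}F(\psi,a,\wt a)\|_{X^{b-1}}\lesssim M^{-5-2\eta}\|a\|_{Y_4}\|\wt a\|_{Y_4},
\end{equation}
and the same holds for any order of the three arguments.

Let $B$ be the closed ball of radius $3M$ in $X^b$, and put $E(v)=F(\psi+v)-F(v)$. Every term in the trilinear expansion of $E(v)$ has $\psi$ as one of its arguments. Hence, for $v,\wt v\in B$, \eqref{hyp} and \eqref{small} give
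\begin{align}
\|\chi_{J'}E(v)\|_{X^{b-1}}&\lesssim M^{-3-2\eta},\label{E}\\
\|\chi_{J'}(E(v)-E(\wt v))\|_{X^{b-1}}&\lesssim M^{-4-2\eta}\|v-\wt v\|_{X^b}.\notag
\end{align}
Let $\Gamma v=v_0\pm i\I[F(v)+E(v)]$. By these bounds, \eqref{big} and \eqref{prim},
\begin{align*}
\|\Gamma v\|_{X^b}&\le2M+C(\dl^\theta M^2+M^{-4})M,\\
\|\Gamma v-\Gamma\wt v\|_{X^b}&\le C(\dl^\theta M^2+M^{-4})\|v-\wt v\|_{X^b}.
\end{align*}
For large $M$, the map $\Gamma$ is a contraction of $B$. Its fixed point $v$ satisfies $v(t_0)=v_0$, and $\psi+v$ is a solution on $J$.

\subsection{Estimate on the Mass}

Let $t\in J\setminus\{t_0\}$, and let $J'$ be the interval between $t_0$ and $t$. The pairing $(G,w)=\int_0^{2\pi}\sum_nG_n\cj{w_n}\,dt'$ is bounded on $X^{b-1}\times X^b$, since $1-b<b$. We need two identities. First, if $G\in X^{-\beta}$ with $0<\beta<1-b$, and $w=v_0+\I G$, then
\begin{equation}\label{id1}
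\|w(t)\|_{\ell^2}^2-\|v_0\|_{\ell^2}^2=2\operatorname{sgn}(t-t_0)\operatorname{Re}\,(\chi_{J'}G,w).
\end{equation}
Second, for every $w\in X^b$,
\begin{equation}\label{id2}
\operatorname{Im}\,(\chi_{J'}F(w),w)=0 .
\end{equation}
When $\ft G$ is finitely supported, \eqref{id1} is the fundamental theorem of calculus. When $\ft w$ is finitely supported, \eqref{id2} holds because, for $u=\sum_nw_ne^{i(nx+n^2t)}$,
\[
\sum_nF_n(w)\cj{w_n}=\fint_\T|u|^4\,dx-2\Big(\fint_\T|u|^2\,dx\Big)^2\in\R .
\]
Both identities extend by density, using Lemma \ref{LEM:time} and \eqref{big}.

Apply \eqref{id1} with $G=\pm i[F(v)+E(v)]$, so that $w=v$. By Lemma \ref{LEM:tri}, this $G$ lies in $X^{-\beta}$ for $\beta$ slightly below $1-b$. The term $F(v)$ contributes nothing, by \eqref{id2}. Therefore \eqref{E} gives
\[
\big|\,\|v(t)\|_{\ell^2}^2-\|v_0\|_{\ell^2}^2\,\big|\lesssim\|\chi_{J'}E(v)\|_{X^{b-1}}\|v\|_{X^b}\lesssim M^{-2-2\eta}.
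\]
This is \eqref{incr}. Proposition \ref{PROP:step}, and with it Theorem \ref{THM:GWP}, is proved.\qed

\begin{thebibliography}{99}

\bibitem{B93} J.~Bourgain, \emph{Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations. I. Schr\"odinger equations}, Geom. Funct. Anal. 3 (1993), 107--156.

\bibitem{B96} J.~Bourgain, \emph{Invariant measures for the 2D-defocusing nonlinear Schr\"odinger equation}, Comm. Math. Phys. 176 (1996), 421--445.

\bibitem{B98} J.~Bourgain, \emph{Refinements of Strichartz' inequality and applications to 2D-NLS with critical nonlinearity}, Int. Math. Res. Not. 1998, no.~5, 253--283.

\bibitem{Ch} M.~Christ, \emph{Power series solution of a nonlinear Schr\"odinger equation}, in Mathematical Aspects of Nonlinear Dispersive Equations, Ann. of Math. Stud. 163, Princeton Univ. Press, 2007, 131--155; arXiv:math/0503368.

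\bibitem{CO} J.~Colliander and T.~Oh, \emph{Almost sure well-posedness of the cubic nonlinear Schr\"odinger equation below $L^2(\T)$}, Duke Math. J. 161 (2012), 367--414; arXiv:0904.2820.

\bibitem{De} A.~Deya, \emph{Cubic NLS on the circle with white-noise initial data: a strong solution}, preprint (2026), arXiv:2612.12903.

\bibitem{GTV} J.~Ginibre, Y.~Tsutsumi and G.~Velo, \emph{On the Cauchy problem for the Zakharov system}, J. Funct. Anal. 151 (1997), 384--436.

\bibitem{Gr} A.~Gr\"unrock, \emph{Bi- and trilinear Schr\"odinger estimates in one space dimension with applications to cubic NLS and DNLS}, Int. Math. Res. Not. 2005, no.~41, 2525--2558; arXiv:math/0505457.

\bibitem{GH} A.~Gr\"unrock and S.~Herr, \emph{Low regularity local well-posedness of the derivative nonlinear Schr\"odinger equation with periodic initial data}, SIAM J. Math. Anal. 39 (2008), 1890--1920; arXiv:0704.2996.

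\bibitem{HW} G.~H.~Hardy and E.~M.~Wright, \emph{An Introduction to the Theory of Numbers}, 5th ed., Oxford Univ. Press, 1979.

\bibitem{KPV} C.~Kenig, G.~Ponce and L.~Vega, \emph{A bilinear estimate with applications to the KdV equation}, J. Amer. Math. Soc. 9 (1996), 573--603.

\bibitem{KVZ} R.~Killip, M.~Vi\c{s}an and X.~Zhang, \emph{Low regularity conservation laws for integrable PDE}, Geom. Funct. Anal. 28 (2018), 1062--1090.

\bibitem{OW1} T.~Oh and Y.~Wang, \emph{Global well-posedness of the one-dimensional cubic nonlinear Schr\"odinger equation in almost critical spaces}, J. Differential Equations 269 (2020), 612--640; arXiv:1806.08761.

\bibitem{OW2} T.~Oh and Y.~Wang, \emph{Normal form approach to the one-dimensional periodic cubic nonlinear Schr\"odinger equation in almost critical Fourier--Lebesgue spaces}, J. Anal. Math. 143 (2021), 723--762; arXiv:1811.04868.

\bibitem{VV} A.~Vargas and L.~Vega, \emph{Global wellposedness for 1D non-linear Schr\"odinger equation for data with an infinite $L^2$ norm}, J. Math. Pures Appl. 80 (2001), 1029--1044.

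\end{thebibliography}

\end{document}
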